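\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\haken}{\mathbin{\lrcorner}}

\begin{document}
\title[Uniqueness of characteristic connections]{Uniqueness of characteristic
connections by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
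\keywords{Connection with skew-symmetric torsion; characteristic connection;
skew holonomy theorem; skew-symmetric prolongation.}

\begin{abstract}
For a connected irreducible subgroup $G\subsetneq\SO(n)$, a $G$ structure has at
most one characteristic connection, unless $G$ acts by its adjoint
representation. We prove this criterion, and with it the skew holonomy theorem
of Nagy and Olmos--Reggiani, by two tensor contractions and a lemma on matrix
algebras. The proof uses no curvature tensors, submanifold geometry, root
systems or classification results.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A $G$ structure on a Riemannian manifold is in general not preserved by the
Levi-Civita connection. The usual substitute is a \emph{characteristic
connection}, that is, a $G$-connection whose torsion is a $3$-form (see
\cite{FI02}). Its uniqueness is a question about the Lie algebra
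$\g\subset\so(n)$ alone. Indeed, the torsion forms of two such connections
differ, at each point, by an element of the \emph{skew-symmetric prolongation}
\[
P(\g)\ :=\ \{T\in\Lambda^3(\R^n)\ |\ x\haken T\in\g\ \text{ for all } x\in\R^n\}.
\]
In their study of $\Sp(3)$ structures, Agricola, Friedrich and H\"oll show that
$P(\g)=0$ for every connected irreducible $G\subsetneq\SO(n)$ other than an
adjoint representation \cite[Thm 2.1]{AFH}. The criterion is also contained in
work of Nagy \cite[Thms 1.1, 1.2]{Nagy}.

The proof in \cite{AFH} is a short deduction from the skew holonomy theorem,
which carries all of the difficulty. That theorem grew out of \cite{AF04}, and
we know of two proofs. Olmos and Reggiani \cite{OR12} distinguish whether or not
$G$ is transitive on the unit sphere. In the non-transitive case they follow
Olmos' proof \cite{Ol05} of the Simons holonomy theorem, which relies on normal
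holonomy of submanifolds. The transitive case takes a separate geometric
argument. Nagy \cite{Nagy} associates with each $T\in P(\g)$ a $\g$-valued
algebraic curvature tensor. He then applies the description of the spaces of
such tensors in \cite{CS04}, which rests on Berger's classification.

\subsection{Outline}
Section \ref{ch:unique} contains a direct proof of the criterion (Theorem
\ref{main}). The only result it quotes is the double commutant theorem for
matrix algebras.

We start from the observation that, for $T\in P(\g)$, the anticommutator with
the symmetric endomorphism $\rho_T=\sum_k(e_k\haken T)^2$ maps $\g$ into itself.
If $\rho_T$ were not a scalar, this would force $\g$ to be the skew-symmetric
part of an associative algebra, and then to be all of $\so(n)$. Hence $\rho_T$
is a scalar for every $T\in P(\g)$. Polarizing this statement and contracting it
once shows that $\g$ acts trivially on $P(\g)$. For $T\neq0$, the map
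$x\mapsto x\haken T$ then identifies $\R^n$ with the adjoint representation.

Some ingredients are borrowed. That $\rho_T$ is a scalar is also an intermediate
step for Nagy \cite[Lemma 3.1]{Nagy}, who obtains it when the space of
$\g$-valued curvature tensors is one-dimensional. The bound $\dim P(\g)\leq1$ is
read off from the commutant, as in his paper. Lemma \ref{commutant} is
essentially the fact from \cite{AF04} that the Lie algebra generated by a
$3$-form preserves no non-degenerate $2$-form. The commutator identity
\eqref{herstein} is Herstein's device for subrings that are Lie ideals
\cite[Ch.~1]{He69}. Our contribution is to reach the scalar property through the
identity \eqref{key} instead of holonomy theory, and to pass from there to
invariance by a single contraction.

Section \ref{ch:groups} applies the same tools to the connections on compact Lie
groups considered in \cite[Thm 3.1]{AFH}. It is not needed for the main result.

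\section{Characteristic connections of irreducible $G$ structures}\label{ch:unique}

\subsection{Basic set-up}
Let $V=\R^n$, with orthonormal basis $e_1,\ldots,e_n$. On $\End(V)$ we use the
scalar product $\langle A,B\rangle=\tr(A^tB)$ and the anticommutator
$\{A,B\}=AB+BA$. The trilinear form $\langle[A,B],C\rangle$ is alternating on
$\so(V)$.

For $T\in\Lambda^3(V)$ we identify $x\haken T$ with the endomorphism
$T_x\in\so(V)$ given by $\langle T_xy,z\rangle=T(x,y,z)$, so that $T_xy=-T_yx$.
We abbreviate $T_k:=T_{e_k}$. The action of $B\in\so(V)$ on $3$-forms reads
\begin{equation}\label{action}
(B\cdot T)_x\ =\ [B,T_x]-T_{Bx}.
\end{equation}
In particular, $P(\g)$ is a $\g$-module for every Lie subalgebra
$\g\subset\so(V)$. For $3$-forms $S,T$ we put
\[
\langle S,T\rangle:=\sum_k\langle S_k,T_k\rangle,\qquad
S\times T:=\sum_k[S_k,T_k],\qquad \rho_T:=\sum_kT_k^2 .
\]

\begin{lem}\label{identities}
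For all $S,T\in\Lambda^3(V)$, $B\in\so(V)$ and $x,y\in V$,
\begin{gather}
\langle\rho_Tx,y\rangle\ =\ -\langle T_x,T_y\rangle,\label{rho}\\
\{\rho_T,B\}\ =\ \sum_k\big[T_k,\,[T_k,B]-T_{Be_k}\big],\label{key}\\
\sum_k\langle S_{Be_k},T_k\rangle\ =\ -\tfrac12\langle B,S\times T\rangle,\qquad
\langle B\cdot S,T\rangle\ =\ \tfrac32\langle B,S\times T\rangle.\label{pairing}
\end{gather}
\end{lem}

\begin{proof}
For any $A\in\End(V)$, the rule $T_xy=-T_yx$ gives
\[
\sum_k\langle T_kAT_kx,y\rangle=-\langle AT_x,T_y\rangle,\qquad
\sum_k\langle T_kT_{Ae_k}x,y\rangle=-\langle T_xA,T_y\rangle .
\]
The case $A=1$ is \eqref{rho}. For $A=B$ the two right-hand sides are opposite,
since $(T_xB)^t=BT_x$ and $T_y^t=-T_y$. With $\Phi:=\sum_kT_kBT_k$ we thus have
$\sum_kT_kT_{Be_k}=-\Phi$ and, by transposing, $\sum_kT_{Be_k}T_k=\Phi$. Hence
\[
\sum_k[T_k,[T_k,B]]=\{\rho_T,B\}-2\Phi,\qquad \sum_k[T_k,T_{Be_k}]=-2\Phi,
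\]
and \eqref{key} is the difference of these two equations. Finally,
\begin{align*}
\langle B,S\times T\rangle\ =\ \sum_k\langle[B,S_k],T_k\rangle\
&=\ -\sum_{k,i,j}\big(S(e_k,Be_i,e_j)+S(e_k,e_i,Be_j)\big)\,T(e_k,e_i,e_j)\\
&=\ -2\sum_k\langle S_{Be_k},T_k\rangle
\end{align*}
after cyclically renaming the indices. Together with \eqref{action}, this gives
both formulas in \eqref{pairing}.
\end{proof}

\subsection{Commutators and anticommutators with $\g$}
The existence of a single non-zero element of $P(\g)$ already determines the
commutant of $\g$.

\begin{lem}\label{commutant}
If $\g\subset\so(V)$ acts irreducibly and $P(\g)\neq0$, then only the scalars in
$\End(V)$ commute with $\g$.
\end{lem}

\begin{proof}
The commutant is closed under transposition. Its symmetric elements are scalars,
because their eigenspaces are $\g$-invariant. Let $I$ be a skew-symmetric element
of the commutant, and let $0\neq T\in P(\g)$. The equation $T_xI=IT_x$ says that
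$T(x,Iy,z)=-T(x,y,Iz)$. By cyclic symmetry, any two of the three numbers
$T(Ix,y,z)$, $T(x,Iy,z)$, $T(x,y,Iz)$ are opposite, so all of them vanish. Thus
$I$ is not surjective. Its image is $\g$-invariant, and therefore $I=0$.
\end{proof}

The hypothesis $\g\neq\so(V)$ enters only through the next lemma.

\begin{lem}\label{jordan}
Let $\g\subsetneq\so(V)$ be a Lie subalgebra with which only the scalars commute.
Then
\[
J\ :=\ \{\rho\in\End(V)\ |\ \rho^t=\rho\ \text{ and }\ \{\rho,B\}\in\g
\ \text{ for all } B\in\g\}
\]
consists of the scalars.
\end{lem}

\begin{proof}
For $\rho,\sigma\in J$ and $B,C\in\g$, consider the identities
\begin{align*}
\{[B,\rho],C\}\ &=\ [B,\{\rho,C\}]-\{\rho,[B,C]\},\\
[[\rho,\sigma],B]\ &=\ \{\rho,\{\sigma,B\}\}-\{\sigma,\{\rho,B\}\},\\
2\{\rho^2,B\}\ &=\ \{\rho,\{\rho,B\}\}+[\rho,[\rho,B]].
\end{align*}
The first gives $[\g,J]\subset J$. By the second, $[\rho,\sigma]\in\so(V)$
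normalizes $\g$. Since $[\g^\perp,\g]\subset\g^\perp$, its component in
$\g^\perp\subset\so(V)$ commutes with $\g$ and hence vanishes. So
$[J,J]\subset\g$. The third identity now gives $\rho^2\in J$, and
$\{J,J\}\subset J$ follows by polarization. As $2XY=[X,Y]+\{X,Y\}$, we conclude
that
\[
L\ :=\ \g\oplus J\quad\text{is a Lie algebra with}\quad JL\subset L .
\]

The set $\A:=\{X\in\End(V)\,|\,XL\subset L\}$ is therefore an associative
algebra containing $J$. It satisfies $[\A,L]\subset\A$, because
$[X,Z]Y=[XY,Z]-X[Y,Z]\in L$ for $X\in\A$ and $Y,Z\in L$. Consequently,
\begin{equation}\label{herstein}
[\rho,\sigma]Z\ =\ [\rho,\sigma Z]-\sigma[\rho,Z]\ \in\ \A
\qquad\text{for all }\rho,\sigma\in J,\ Z\in L .
\end{equation}
Choose an orthonormal basis $(\rho_i)$ of $J$ and put
$q:=\sum_{i,j}[\rho_i,\rho_j]^2$. Since $[\rho_i,\rho_j]\in\A$, equation
\eqref{herstein} gives $qL\subset\A$. Moreover, $q$ does not depend on the
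choice of basis, and conjugation by $\exp B$, $B\in\g$, is an isometry of $J$.
So $q$ commutes with $\g$ and is a scalar.

Suppose that $q\neq0$. Then $L\subset\A$, that is, $L$ is an associative
algebra. By the double commutant theorem, a subalgebra of $\End(V)$ that contains
$1$ and is closed under transposition equals the commutant of its commutant
(see \cite[Ch.~XVII, \S3]{Lang}). The commutant of $L\supset\g$ is $\R$, so
$L=\End(V)$. This gives $\g=\so(V)$, contrary to our assumption.

Hence $0=-\tr q=\sum_{i,j}\|[\rho_i,\rho_j]\|^2$, and $J$ is commutative. For
$\rho\in J$ and $B\in\g$, the element $\sigma:=[B,\rho]\in J$ then satisfies
$\|\sigma\|^2=\tr([B,\rho]\sigma)=\tr(B[\rho,\sigma])=0$. Thus $\rho$ commutes
with $\g$ and is a scalar.
\end{proof}

\subsection{The uniqueness criterion}
Let $\so(n)=\g\oplus\m$ be a reductive decomposition. The criterion of
\cite{AFH} concerns the map
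\[
\Theta:\ \Lambda^3(\R^n)\longrightarrow\R^n\otimes\m,\qquad
\Theta(T)=\sum_ke_k\otimes\mathrm{pr}_\m(T_k),
\]
whose kernel is $P(\g)$.

\begin{thm}\label{main}
Let $G\subsetneq\SO(n)$ be a connected Lie subgroup whose action on $\R^n$ is
irreducible.
\begin{enumerate}
\item If $0\neq T\in\ker\Theta$, then $x\mapsto T_x$ is an isomorphism from
$\R^n$ onto the adjoint representation of $G$, and $\ker\Theta=\R\,T$.
\item If $\R^n$ is not the adjoint representation of $G$, then
$\ker\Theta=\{0\}$, and every $G$ structure on a Riemannian manifold has at most
one characteristic connection.
\end{enumerate}
\end{thm}

\begin{proof}
As $G$ is connected, $\g$ is an irreducible proper subalgebra of $\so(n)$. To
prove (1), assume that $P:=P(\g)\neq0$. In particular, $n\geq3$.

\medskip
\emph{1st step: $\rho_T$ is a scalar for every $T\in P$.}
For $B\in\g$, the right-hand side of \eqref{key} lies in $\g$. Hence
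$\rho_T\in J$, and $\rho_T$ is a scalar by Lemmas \ref{commutant} and
\ref{jordan}. By \eqref{rho}, this means that
$\langle T_x,T_y\rangle=\frac1n\|T\|^2\langle x,y\rangle$. Polarizing in $T$, we
obtain
\begin{equation}\label{conformal}
\langle S_x,U_y\rangle+\langle S_y,U_x\rangle\ =\
\tfrac2n\,\langle S,U\rangle\,\langle x,y\rangle\qquad\text{for all }S,U\in P .
\end{equation}

\medskip
\emph{2nd step: $\g$ acts trivially on $P$.}
Let $T,S,U\in P$ and $x\in V$, and put
\[
a:=\langle T_x,S\times U\rangle,\qquad b:=\langle S_x,U\times T\rangle,\qquad
c:=\langle U_x,T\times S\rangle .
\]
The forms $T_k\cdot S$ belong to $P$, and by \eqref{action} they satisfy
\begin{equation}\label{TkS}
(T_k\cdot S)_x=[T_k,S_x]+S_{T_xe_k},\qquad \sum_k(T_k\cdot S)_{e_k}=T\times S .
\end{equation}
In \eqref{conformal}, replace $S$ by $T_k\cdot S$, set $y=e_k$, and sum over $k$.
By \eqref{TkS} and \eqref{pairing}, the three terms become
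\[
\sum_k\langle(T_k\cdot S)_x,U_k\rangle=b-\frac a2,\qquad
\sum_k\langle(T_k\cdot S)_{e_k},U_x\rangle=c,\qquad
\frac2n\langle T_x\cdot S,U\rangle=\frac{3a}n .
\]
Therefore
\[
a+b+c\ =\ \Big(\frac32+\frac3n\Big)\,a .
\]
A cyclic permutation of $T,S,U$ permutes $a,b,c$ cyclically and fixes the
left-hand side, so $a=b=c$. Since $\frac32+\frac3n<3$, it follows that $a=0$.

Thus $S\times U$ is orthogonal to the span of all $T_x$ with $T\in P$, $x\in V$.
By the second formula in \eqref{TkS}, it also lies in this span. Hence
$S\times U=0$ for all $S,U\in P$. For $B\in\g$, equation \eqref{pairing} now
shows that $B\cdot S\in P$ is orthogonal to $P$, so $B\cdot S=0$.

\medskip
\emph{3rd step: conclusion.}
Let $0\neq T\in P$. The map $\tau:V\to\g$, $x\mapsto T_x$, is injective by the
first step. By the second step, $[B,T_x]=T_{Bx}$ for all $B\in\g$. So $\tau$ is
$\g$-equivariant, and hence $G$-equivariant. If $B\in\g$ is orthogonal to the
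image of $\tau$, then
\[
\langle T_{Bx},T_y\rangle=\langle[B,T_x],T_y\rangle=\langle B,[T_x,T_y]\rangle
=\langle B,T_{T_xy}\rangle=0
\]
for all $x,y$, and the choice $y=Bx$ gives $B=0$. Thus $\tau$ is an isomorphism.
For any other $S\in P$, the endomorphism $x\mapsto\tau^{-1}(S_x)$ commutes with
$\g$, so $S\in\R\,T$ by Lemma \ref{commutant}. This proves (1), and with it the
first claim of (2).

Finally, a metric connection with skew-symmetric torsion $T$ is given by
$\nabla_X=\nabla^g_X+\frac12T_X$, where $\nabla^g$ is the Levi-Civita
connection. If two such connections preserve the same $G$ structure, their
difference $\frac12(T-T')$ is $\g$-valued in every adapted frame. It then lies
in $P(\g)=\{0\}$ at each point, and the two connections coincide.
\end{proof}

An adjoint representation has dimension $\dim G$. For the geometries modeled on
rank two symmetric spaces that motivated \cite{AFH}, it is therefore enough to
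compare dimensions.

\begin{cor}
Irreducible $\SO(3)$, $\Sp(3)$ and $F_4$ structures in dimensions $5$, $14$ and
$26$, respectively, have at most one characteristic connection. For the adjoint
representation of $\SU(3)$ in dimension $8$, the kernel of $\Theta$ is spanned by
the $3$-form $\langle[x,y],z\rangle$.
\end{cor}

\begin{NB}
Part (1) of Theorem \ref{main} is the skew holonomy theorem
(\cite[Thm 1.4]{OR12}, \cite[Thm 1.1]{Nagy}), including its transitive case.
Indeed, $[T_x,T_y]=T_{T_xy}$ says that $[x,y]:=T_xy$ is a Lie bracket on $V$ and
that $\tau$ is an isomorphism of Lie algebras. This Lie algebra is simple by
irreducibility.
\end{NB}

\section{Characteristic connections on Lie groups}\label{ch:groups}

We now turn to adjoint representations. Let $G$ be a compact connected Lie group
with a biinvariant metric. We decompose $\g=\z\oplus\g_1\oplus\ldots\oplus\g_r$
orthogonally into its center and its simple ideals. Let $\omega^i$ be the
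$3$-form $\langle[x,y],z\rangle$ of $\g_i$, extended by zero, and let
$\Omega\subset\Lambda^3(\g)$ be the span of $\omega^1,\ldots,\omega^r$.

Each $T\in\Lambda^3(\g)$ defines a left invariant metric connection
$\nabla^T=\nabla^g+\frac12T$. The Levi-Civita connection preserves the natural
$\Ad(G)$ structure of $G$, so $\nabla^T$ is characteristic exactly when
$T\in P(\ad\g)$. In \cite[Thm 3.1]{AFH}, these connections are compared with the
canonical and the biinvariant ones by means of Laquer's classification of
biinvariant connections. The identity \eqref{key} makes that classification
unnecessary.

\begin{prop}\label{groups}
For $T\in\Lambda^3(\g)$, the connection $\nabla^T$ is
\begin{enumerate}
\item characteristic if and only if $T\in\Omega$;
\item the canonical connection of some reductive decomposition of
$G\times G/\Delta G$ if and only if $T\in\Omega$;
\item biinvariant if and only if $T\in\Omega\oplus\Lambda^3(\z)$.
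\end{enumerate}
\end{prop}

\begin{proof}
(1) Clearly $\Omega\subset P(\ad\g)$. If $T\in P(\ad\g)$, then every $T_x$
annihilates $\z$ and preserves each $\g_i$. By skew-symmetry, $T=\sum_iT^i$ with
$T^i\in P(\ad\g_i)\subset\Lambda^3(\g_i)$. If $\dim\g_i=3$, then
$T^i\in\R\,\omega^i$ for dimensional reasons. Otherwise $\ad\g_i\neq\so(\g_i)$,
and Theorem \ref{main} gives the same conclusion.

(2) The reductive complements of $\Delta\g$ in $\g\oplus\g$ are the spaces
$\{(\varphi x,\varphi x-x)\,|\,x\in\g\}$, where $\varphi\in\End(\g)$ commutes
with $\ad\g$. Such a $\varphi$ preserves $\g_i=[\g_i,\g]$ and acts on it as a
scalar $t_i$, by Lemma \ref{commutant}. All values of $t_1,\ldots,t_r$ occur. The
canonical connection is metric, and its torsion is minus the bracket taken
modulo $\Delta\g$ \cite[Ch.~X, \S2]{KN2}, namely
\[
[\varphi x-x,\varphi y-y]-[\varphi x,\varphi y]\ =\ (1-2\varphi)[x,y].
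\]
As a $3$-form, this is $\sum_i(1-2t_i)\,\omega^i$.

(3) The connection is biinvariant exactly when $T$ is $\ad\g$-invariant, and all
elements of $\Omega\oplus\Lambda^3(\z)$ are invariant. Conversely, let $T$ be
invariant. For $z\in\z$, the skew-symmetric map $T_z$ commutes with $\ad\g$. As in
(2), it is a scalar on each $\g_i$, and so it vanishes there. Thus
$T\in\Lambda^3(\z)\oplus\Lambda^3([\g,\g])$, and we may assume that $\z=0$. Each
$\rho_{\omega^i}$ is a negative scalar on $\g_i$, so there is an
$\omega\in\Omega$ with $\rho_\omega=-1$. The invariance of $T$ gives
$\sum_k[\omega_k,[\omega_k,T_x]]=T_{\rho_\omega x}=-T_x$. Applied to $\omega$ and
$B=T_x$, equation \eqref{key} therefore becomes
\[
T_x\ =\ \sum_k[\omega_k,\omega_{T_xe_k}]\ \in\ \ad\g ,
\]
and $T\in\Omega$ by (1).
\end{proof}

\begin{NB}
The three families thus coincide precisely when $\dim\z\leq2$. This restriction
should be added to \cite[Thm 3.1]{AFH}. On a flat $3$-torus, for instance, the
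volume form is the torsion of a biinvariant metric connection that is neither
canonical nor characteristic.
\end{NB}

\end{document}
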